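\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Nonuniqueness for the 2D Euler Equations\\
with Unbounded Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
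We give a short proof of Choi's theorem that a compactly supported, mean-zero vorticity in $\bigcap_{1\le p<\infty}L^p(\R^2)$ can generate two different solutions of the planar Euler equation. The datum is a stationary sum of concentric annular patches, and an instability crosses infinitely many of them in finite time. Each annulus is controlled through two Fourier coefficients and the angular impulse of its boundaries. The proof needs no boundary regularity, no spectral theory beyond a $2\times2$ matrix, and no computer assistance.
\end{abstract}

\tableofcontents

\section{Introduction}

The vorticity $\omega$ and the velocity $u$ of an ideal fluid in the plane satisfy
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
H.~Choi~\cite{Choi} recently found two solutions of \eqref{eq:euler} with a common compactly supported datum that lies in every $L^p$ with $p<\infty$. We prove his theorem again by an elementary argument. The outside results we use are Yudovich's theorem, the Calder\'on--Zygmund inequality, and the renormalization theorem of DiPerna and Lions.

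\paragraph*{Well-posedness and the Yudovich problem.}
Yudovich proved uniqueness for bounded vorticity~\cite{Yud63}, and later for vorticity whose $L^p$ norms grow slowly with $p$~\cite{Yud95}. Weak solutions exist for data in $L^1\cap L^p$, $p>1$, by DiPerna and Majda~\cite{DM}. Vishik~\cite{Vishik} showed that uniqueness fails in these spaces when a force is allowed; see also~\cite{ABC,CFMS}. Without a force, Bru\`e, Colombo and Kumar~\cite{BCK} reached some $p>1$ by convex integration.

\paragraph*{Unforced cascades.}
The recent constructions for large $p$ perturb the finest of finitely many scales, follow the perturbation to the coarsest scale, and let the number of scales tend to infinity. Choi~\cite{Choi} uses rotating quadrupoles that split into dipoles. His proof needs a normal form for the contour equation, a topological choice of the reference solution, and a recursive choice of phases. Hou, Qin, Song and Zhang~\cite{HQSZ1} found the same mechanism independently for each fixed $p$. In~\cite{HQSZ2} they use pairs of stationary two-layer vortices and obtain a sharp condition on the growth of the $L^p$ norms within a class of vortex arrays. That proof constructs an exact unstable orbit in a space of analytic contours and estimates its response to an exterior field. Coiculescu~\cite{Coi1,Coi2} uses smooth concentric rings, with Sobolev estimates and an Evans function whose zeros are located by interval arithmetic. The manuscript~\cite{Hex}, which we know only from its description in~\cite{HQSZ1,HQSZ2}, treats vanishing-viscosity limits with concentric unstable profiles.

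The closest earlier work is Coiculescu's, and our cascade has the same design. It has concentric rings with threefold symmetry, amplitudes that increase by a ratio slightly larger than one, and a crude polynomial bound for the rings that have left the linear regime. A ratio close to one is also what makes the transfer coefficient nonzero in~\cite{HQSZ2}. Our contribution is the choice of ring and the way it is estimated. The analysis of the building block reduces to Lemma~\ref{lem:annulus}, and the induction over scales to one continuity argument.

\paragraph*{Circular and annular patches.}
The linear instability of an annular patch is classical~\cite{MT}, and a similar two-interface computation underlies~\cite{CFMS}. That the angular impulse controls the $L^1$ distance from a disk goes back to Wan and Pulvirenti~\cite{WP}. We use the sharp inequality of Sideris and Vega~\cite{SV}. As in K.~Choi and Jeong~\cite{CJ}, the $L^1$ bound then controls particle velocities. In those works the inequality proves stability. Here we apply it to each boundary of an unstable annulus separately.

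\paragraph*{Main theorem.}
\begin{theorem}[Choi~\cite{Choi}]\label{thm:main}
There are a compactly supported function $\omega_0$ and vorticities $\omega^{(1)},\omega^{(2)}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\omega_0\in L^p(\R^2)$ for all $1\le p<\infty$, and $\int\omega_0=0$.
\item For $j=1,2$, the function $\omega^{(j)}$ is a renormalized solution of \eqref{eq:euler} with datum $\omega_0$, and $u^{(j)}=K*\omega^{(j)}$ solves the momentum equation weakly. For all $1\le p<\infty$ and $t\ge0$,
\[ \omega^{(j)}\in C([0,\infty);L^p),\qquad u^{(j)}\in C([0,\infty);L^2),\qquad \|\omega^{(j)}(t)\|_{L^p}=\|\omega_0\|_{L^p}. \]
\item $\|\omega^{(2)}(1)-\omega^{(1)}(1)\|_{L^1}>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our datum is radial and $\omega^{(1)}$ is stationary. For any prescribed $0<\alpha<1$ we obtain $\|\omega_0\|_{L^p}\asymp p^{1/\alpha}$, which includes the growth rates in~\cite{Choi}. Finer growth conditions are treated in~\cite{HQSZ2}.
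\end{remark}

\subsection{The annulus motion}

Each boundary of the patch $\{3^{-1/2}<|z|<1\}$ carries a wave with three crests. At this ratio of radii the two waves have the same frequency, and together they grow at the rate $\kappa/2$, where $\kappa=3^{-3/2}$.

All other deformations are controlled by the excess angular impulse $I$ of the two boundaries, which dominates the square of the $L^1$ perturbation. The action of a boundary on itself does not change $I$. The higher harmonics of the mutual action increase $I$ at a rate of at most $4\kappa^2/(1-\kappa)$. This is less than the rate $\kappa$ at which the squared wave amplitude grows, because $\kappa<1/5$. Thus the unstable wave dominates until its amplitude reaches a small fixed size.

\subsection{Scales, two solutions, and cascade}

The $n$th annulus has vorticity $M_n=MB^n$ and outer radius $e^{-M_n^\alpha}$. While its wave grows, its third complex moment drives the wave of annulus $n-1$. When $B$ is close to $1$ the two waves are nearly in resonance, and the response gains a factor $1/(B-1)$. The later motion of annulus $n$ is unknown, but its effect carries no such factor and cannot cancel the response. Annulus $n-1$ therefore grows in its turn. Step $n$ takes time $O(M_n^{\alpha-1})$, and these times are summable.

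Section~\ref{sec:annulus} treats one annulus in an external field. Section~\ref{sec:first} defines the datum, which is also the first solution. Section~\ref{sec:second} defines the approximations to the second solution and states the induction step, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:limit} takes the limit.

\section{Annulus dynamics in an external field}\label{sec:annulus}

We identify $\R^2$ with $\mathbb C$, so that $K(z)=i/(2\pi\bar z)$ and $z\cdot v=\re(z\bar v)$. A set or function is called \emph{symmetric} if it is invariant under rotation by $2\pi/3$. In Sections~\ref{sec:annulus}--\ref{sec:proof}, the letter $C$ and the notation $O(\cdot)$ involve only absolute constants.

\subsection{Equations and the stationary annulus}

We use Yudovich's theorem in the following form \cite{Yud63}, \cite[Chapter 8]{MB}. A bounded, compactly supported datum generates a unique global solution of \eqref{eq:euler} with bounded integrable vorticity. The velocity is bounded and continuous. Its flow consists of area-preserving homeomorphisms that transport the vorticity. By uniqueness, a symmetric datum gives a symmetric solution, whose flow fixes the origin.

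Let $w$ be real, bounded, compactly supported and symmetric, and let $v=K*w$. Then
\begin{gather}
\|v\|_{L^\infty}\le C\|w\|_{L^1}^{1/2}\|w\|_{L^\infty}^{1/2},\label{eq:sup}\\
z\,\overline{v(z)}=\frac1{2\pi i}\int\frac{z}{z-\zeta}\,w(\zeta)\,dA(\zeta)
=\frac1{2\pi i}\int\frac{z^3}{z^3-\zeta^3}\,w(\zeta)\,dA(\zeta).\label{eq:BS}
\end{gather}
The first bound comes from splitting the convolution at the radius $(\|w\|_{L^1}/\|w\|_{L^\infty})^{1/2}$. The last equality comes from averaging over the three rotations of $\zeta$. Expanding the last kernel, we find that if $w$ is supported in $\{|\zeta|\le r\}$, then
\begin{equation}\label{eq:far}
v(z)=\frac{i}{2\pi}\left(\frac1{\bar z}\int w+\frac1{\bar z^4}\,\overline{\int\zeta^3w}\right)+O\!\left(\frac{r^6\|w\|_{L^1}}{|z|^7}\right),\qquad |z|\ge2r.
\end{equation}
If instead $w$ is supported in $\{|\zeta|\ge r\}$, then
\begin{equation}\label{eq:near}
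|v(z)|\le Cr^{-3}|z|^2\|w\|_{L^1},\qquad |z|\le r/2.
\end{equation}

Put
\[ c_1=1,\qquad c_2=3^{-1/2},\qquad \cA=\{c_2<|z|<c_1\},\qquad \cR=\{\tfrac12\le|z|\le2\}. \]
The velocity of $\one_\cA$ is $i\Omega(|z|)z$, where
\[ \Omega(r)=\frac{\min(r,c_1)^2-\min(r,c_2)^2}{2r^2},\qquad \Omega(c_1)=\frac13,\qquad \Omega(c_2)=0. \]
The function $\Omega$ is Lipschitz. This velocity vanishes in the hole and equals that of a point vortex for $|z|\ge1$. We will use the constants
\[ \kappa=c_2^3=\frac1{\sqrt{27}},\qquad \lambda=\frac\kappa2,\qquad \Lambda_\pm=\frac{\pm\kappa+i}2,\qquad \beta_\pm=\frac{\pm\kappa^{-1}-i}2,\qquad \mu_\pm=\frac{1\pm i\kappa}2. \]
They satisfy $\re\Lambda_\pm=\pm\lambda$ and $|\beta_+\mu_+/\Lambda_+|=\sqrt7$.

\subsection{The shape variables}

Let $u$ be the velocity of a symmetric Yudovich solution. Let $D_2(t)\subset D_1(t)$ be symmetric Jordan domains that contain the origin, are transported by the flow, and have areas $|D_k|=\pi c_k^2$. Writing $z=|z|e^{i\vartheta}$, define
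\[ w_k=\one_{D_k}-\one_{\{|z|<c_k\}},\qquad a_k=\int e^{3i\vartheta}w_k,\qquad I_k=\int(|z|^2-c_k^2)\,w_k,\qquad h=\max_{k=1,2}\,\max_{z\in\partial D_k}\bigl||z|-c_k\bigr|. \]
Thus $\one_{D_1\setminus D_2}=\one_\cA+w_1-w_2$. If $h<c_2$, then $w_k$ is supported in $\{||z|-c_k|\le h\}$. The inequality of Sideris and Vega~\cite{SV} reads
\begin{equation}\label{eq:SV}
\|w_k\|_{L^1}^2\le4\pi I_k.
\end{equation}
To see it, put $m=\|w_k\|_{L^1}$. Then $w_k=1$ on a set of area $m/2$ outside the circle $|z|=c_k$, and $w_k=-1$ on a set of area $m/2$ inside it. On either side of the circle, the set where $\pi||z|^2-c_k^2|\le s$ has area at most $s$. So each side contributes at least $\pi^{-1}\int_0^{m/2}s\,ds=m^2/(8\pi)$ to $I_k$.

The unstable amplitude $q_+$, the stable amplitude $q_-$, and the size $y$ of the deformation are
\[ q_\pm=a_1\pm ia_2,\qquad y=(I+\eta h^4)^{1/2},\qquad\text{where } I=I_1+I_2. \]
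The absolute constant $\eta\in(0,1]$ is chosen in the next proof. By \eqref{eq:SV},
\begin{equation}\label{eq:size}
|q_\pm|+\|w_1\|_{L^1}+\|w_2\|_{L^1}\le Cy,\qquad h\le\eta^{-1/4}y^{1/2}.
\end{equation}

\subsection{The forced annulus}

\begin{lemma}\label{lem:annulus}
There are absolute constants $\eta,y_*\in(0,1]$ and $\lambda_0\in(0,\lambda)$ such that $y\le y_*$ implies $h\le1/20$, and the following holds. Suppose that on a time interval $[0,T]$ we have $y\le y_*$ and
\begin{equation}\label{eq:ext}
u=K*\one_{D_1\setminus D_2}+\frac{i}{2\pi}\left(\frac{\Gamma}{\bar z}+\frac{\overline{\sigma(t)}}{\bar z^4}\right)+V,\qquad |V|\le f(t)\quad\text{on }\cR,
\end{equation}
where $\Gamma\in\R$ and $\sigma,f$ are continuous. Put $E=(y^{1/2}+|\Gamma|+|\sigma|)\,y+f$. Then on $[0,T]$,
\begin{gather}
\dot q_\pm=\Lambda_\pm q_\pm+\beta_\pm\sigma+O(E),\label{eq:modes}\\
\int_{D_1\setminus D_2}z^3=\mu_+q_++\mu_-q_-+O(y^{3/2}),\label{eq:moment}\\
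y(t)\le C\bigl(e^{\lambda t}|q_+(0)|+e^{\lambda_0t}y(0)\bigr)+C\int_0^te^{\lambda(t-s)}(|\sigma|+E)\,ds.\label{eq:growth}
\end{gather}
\end{lemma}

\begin{proof}
Whatever $\eta$ is, we take $y_*$ so small that $y\le y_*$ forces $h\le1/20$. Then $w_1$ and $w_2$ have disjoint supports in $\cR$. Put $v_k=K*w_k$. The first term in \eqref{eq:ext} is $i\Omega(|z|)z+v_1-v_2$, and \eqref{eq:sup} and \eqref{eq:SV} give $\|v_k\|_{L^\infty}\le CI^{1/4}$. Neither $i\Omega(|z|)z$ nor the term containing $\Gamma$ has a radial component.

For $\psi\in C^1(\R^2)$ we have $\frac d{dt}\int_{D_k}\psi=\int_{D_k}u\cdot\nabla\psi$. The divergence theorem on the disk $\{|z|<c_k\}$ turns this into
\begin{equation}\label{eq:transport}
\frac d{dt}\int\psi w_k=\int(u\cdot\nabla\psi)\,w_k+\int_0^{2\pi}(\psi\;z\cdot u)\big|_{z=c_ke^{i\vartheta}}\,d\vartheta.
\end{equation}
Only the values of $\psi$ on $\cR$ matter here.

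\smallskip\noindent\emph{Step 1. The size.}
In this step the constants do not depend on $\eta$. Taking $\psi=|z|^2-c_k^2$ gives $\dot I_k=2\int(z\cdot u)\,w_k$. The self-interaction vanishes:
\[ \int(z\cdot v_k)\,w_k=\frac1{2\pi}\im\iint\frac z{z-\zeta}\,w_k(z)w_k(\zeta)=0, \]
because $z/(z-\zeta)+\zeta/(\zeta-z)=1$ is real. By \eqref{eq:BS}, the two mutual interactions are equal, and
\[ \dot I=-\frac2\pi\im\iint\frac{\xi}{1-\xi}\,w_1(z)w_2(\zeta)+O\bigl((|\sigma|+f)y\bigr),\qquad \xi=\frac{\zeta^3}{z^3}. \]
For $\zeta=|\zeta|e^{i\varphi}$ we have $\xi=\kappa e^{3i(\varphi-\vartheta)}+O(h)$ on the supports. Split $\xi/(1-\xi)=\xi+\xi^2/(1-\xi)$, and use
\[ -\im(\bar a_1a_2)=\tfrac14\bigl(|q_+|^2-|q_-|^2\bigr)\le C|q_+|y,\qquad \|w_1\|_{L^1}\|w_2\|_{L^1}\le4\pi\sqrt{I_1I_2}\le2\pi I. \]
This gives
\[ \dot I\le\Bigl(\frac{4\kappa^2}{1-\kappa}+Ch\Bigr)I+C(|q_+|+|\sigma|+f)\,y. \]

The boundaries move with the flow. Hence $h$ is Lipschitz, and $|\dot h|$ is bounded almost everywhere by the largest radial velocity on $\cR$, which is at most $C(y^{1/2}+|\sigma|+f)$. By \eqref{eq:size} and $y\le1$,
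\[ \frac d{dt}(\eta h^4)\le C\eta^{1/4}y^2+C(|\sigma|+f)\,y. \]
Since $\kappa<1/5$, we have $4\kappa^2/(1-\kappa)<\kappa=2\lambda$. We can therefore fix $\lambda_0<\lambda$, then $\eta$, and then $y_*$, so that
\[ \frac d{dt}y^2\le2\lambda_0y^2+C(|q_+|+|\sigma|+f)\,y. \]
Gronwall's inequality, applied to $(y^2+\epsilon)^{1/2}$ with $\epsilon\downarrow0$, yields
\begin{equation}\label{eq:slaved}
y(t)\le e^{\lambda_0t}y(0)+C\int_0^te^{\lambda_0(t-s)}(|q_+|+|\sigma|+f)\,ds.
\end{equation}
From now on $\eta$ is an absolute constant, so $h\le Cy^{1/2}$.

\smallskip\noindent\emph{Step 2. The two waves.}
Take $\psi=e^{3i\vartheta}$ on $\cR$ in \eqref{eq:transport}. On the support of $w_k$,
\[ u\cdot\nabla\psi=3i\Omega(c_k)\psi+O(y^{1/2}+|\Gamma|+|\sigma|+f), \]
so the area integral equals $3i\Omega(c_k)a_k+O(E)$. For the circle integral, let $z=c_ke^{i\vartheta}$ and $\zeta=|\zeta|e^{i\varphi}$ with $|\zeta|\ne c_k$. The geometric series gives
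\[ \im\frac z{z-\zeta}=\sum_{\nu\ge1}m^\nu\sin\nu(\varphi-\vartheta),\qquad m=\min\Bigl(\frac{|\zeta|}{c_k},\frac{c_k}{|\zeta|}\Bigr). \]
By \eqref{eq:BS} and Fubini's theorem,
\[ \int_0^{2\pi}e^{3i\vartheta}\,z\cdot v_l\,d\vartheta=-\frac i2\int m^3e^{3i\varphi}\,w_l(\zeta)\,dA(\zeta). \]
On the support of $w_l$, we have $m^3=1+O(h)$ if $l=k$, and $m^3=\kappa+O(h)$ otherwise. The term of \eqref{eq:ext} containing $\sigma$ has $z\cdot u=\frac1{2\pi}\im(\sigma/z^3)$, so it contributes $-\frac i2c_k^{-3}\sigma$. The field $V$ contributes $O(f)$. Altogether,
\[ \dot a_1=ia_1-\frac i2(a_1-\kappa a_2)-\frac i2\sigma+O(E),\qquad \dot a_2=-\frac i2(\kappa a_1-a_2)-\frac i{2\kappa}\sigma+O(E). \]
The combinations $a_1\pm ia_2$ of these equations are \eqref{eq:modes}.

\smallskip\noindent\emph{Step 3. Conclusion.}
The third moment of $\one_\cA$ vanishes, and $\int z^3(w_1-w_2)=a_1-\kappa a_2+O(hy)$. This is \eqref{eq:moment}. By \eqref{eq:modes},
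\[ |q_+(t)|\le e^{\lambda t}|q_+(0)|+C\int_0^te^{\lambda(t-s)}(|\sigma|+E)\,ds. \]
Inserting this in \eqref{eq:slaved} and using $\lambda_0<\lambda$ proves \eqref{eq:growth}.
\end{proof}

\section{First solution: stationary annuli at all scales}\label{sec:first}

Fix $0<\alpha<1$. The construction has two parameters. The first is a small absolute constant $\delta$, and we put
\[ B=1+\delta^3,\qquad H=\delta^{-4}. \]
The second is a number $M$, taken large depending on $\delta$ and $\alpha$. We write $o(1)$ for a quantity that tends to zero as $M\to\infty$ with $\delta,\alpha$ fixed, uniformly in time and in all indices. Define
\[ M_n=MB^n,\quad r_n=e^{-M_n^\alpha}\quad(n\ge1),\qquad r_0=1,\quad M_0=-\sum_{n\ge1}M_nr_n^2, \]
and
\begin{equation}\label{eq:datum}
\omega_*=\sum_{n\ge0}M_n\one_{r_n\cA}.
\end{equation}
The only purpose of the weak negative annulus $n=0$ is to make $\int\omega_*=0$. We have $M_0=o(1)$.

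The natural unit for the third moment at scale $n$ is $\rho_n=|M_n|r_n^5$. Put $\eps_n=\exp(-(1-B^{-\alpha})M_n^\alpha)$, a decreasing sequence. For large $M$ and all $n\ge1$, the definitions give
\begin{equation}\label{eq:scales}
\begin{gathered}
\frac{r_n}{r_{n-1}}\le\eps_n,\qquad \frac{\rho_n}{\rho_{n-1}}\le\eps_n^3,\qquad \eps_n^{1/2}M_n=o(1),\qquad \log\frac{\rho_n}{\rho_{n+1}}\le5M_n^\alpha,\\
\sum_{k>n}M_kr_k^m\le CM_nr_{n+1}^m\quad(m=1,2).
\end{gathered}
\end{equation}
For $\rho_1/\rho_0$ we used $|M_0|\ge M_1r_1^2$. In particular the sets $r_n\cR$ are disjoint, and
\begin{equation}\label{eq:norms}
\|\omega_*\|_{L^p}^p=\frac{2\pi}3\sum_{n\ge0}|M_n|^pr_n^2<\infty,\qquad 1\le p<\infty.
\end{equation}
For $n\ge1$ we have $M_n^pr_n\le\sup_{x>0}x^pe^{-x^\alpha}\le(p/\alpha)^{p/\alpha}$. For large $p$ there is an $n$ with $p\le M_n^\alpha\le2p$, and then $M_n^pr_n^2\ge p^{p/\alpha}e^{-4p}$. Hence $\|\omega_*\|_{L^p}\asymp p^{1/\alpha}$, with constants independent of $p$.

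The partial sums of \eqref{eq:datum} are radial, so they are stationary Yudovich solutions. Their limit $\omega_*$ is the first solution.

\section{Second solution: cascade of unstable annuli}\label{sec:second}

\subsection{Initial configurations}

Let $N\ge2$. We keep the annuli $0,\dots,N$ of \eqref{eq:datum} and deform the outer boundary of the last one, replacing $\cA$ there by
\[ \{c_2^2<|z|^2<1+d_N\cos3\vartheta\},\qquad d_N=\delta^{-1}\rho_{N+1}/\rho_N=o(1). \]
This does not change its area. Let $\omega^N$ be the Yudovich solution with this symmetric datum. By \eqref{eq:norms},
\begin{equation}\label{eq:initial}
\omega^N(0)\to\omega_*\quad\text{in }L^p\text{ as }N\to\infty,\qquad 1\le p<\infty.
\end{equation}
Write $\omega^N=\sum_{j=0}^N\omega^N_j$, where $\omega^N_j$ is the transported $j$th patch, and put $\omega^N_{>j}=\sum_{k>j}\omega^N_k$.

In the \emph{units of scale $j$}, length is divided by $r_j$, time is multiplied by $|M_j|$, and vorticity is divided by $|M_j|$. For $j=0$ we first apply the symmetry $\omega(t,z)\mapsto-\omega(t,\bar z)$ of \eqref{eq:euler}. In these units the $j$th patch has the form $\one_{D_1\setminus D_2}$ of Section~\ref{sec:annulus}. Let $q_{\pm,j}$ and $y_j$ be its shape variables, and set
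\[ Q_j^\pm=\rho_jq_{\pm,j},\qquad Y_j=\rho_jy_j. \]
These are continuous in time, and $|Q_j^\pm|\le CY_j$.

We say that scale $n\in\{1,\dots,N\}$ is \emph{ready} at a given time if, at that time,
\begin{enumerate}[label=(\alph*)]
\item $\omega^N_{>n}$ is supported in $\{|z|\le2r_{n+1}\}$,
\item $|Q_n^+|\ge\delta^{-1}\rho_{n+1}$,
\item $Y_j\le H^{n+1-j}\rho_{n+1}$ for $0\le j\le n$.
\end{enumerate}
Scale $N$ is ready at time $0$. Indeed, $\omega^N_{>N}=0$, and $Y_j(0)=0$ for $j<N$. At scale $N$ we have $a_1=\pi d_N/2$, $a_2=0$, $I=\pi d_N^2/4$ and $h\le d_N$. Therefore $Q_N^+=\frac\pi2\delta^{-1}\rho_{N+1}$ and $Y_N\le2\delta^{-1}\rho_{N+1}\le H\rho_{N+1}$.

\subsection{The cascade by induction}

\begin{proposition}\label{prop:step}
If $\delta$ is small enough, and then $M$ is large enough, the following holds for all $2\le n\le N$. If scale $n$ is ready at time $t_n$, then scale $n-1$ is ready at some time $t_{n-1}$ with
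\[ 0<t_{n-1}-t_n\le CM_n^{\alpha-1}. \]
\end{proposition}

We prove this in Section~\ref{sec:proof}. Its consequence for the largest scales is the following.

\begin{corollary}\label{cor:gap}
There are $T_*,c_*>0$ and a complex-valued $\phi\in C_c^\infty(\R^2)$ with $\int\phi\,\omega_*=0$ such that, for every $N\ge2$,
\[ \Bigl|\int\phi\,\omega^N(t^N)\Bigr|\ge c_*\qquad\text{for some }t^N\in[0,T_*]. \]
\end{corollary}

\begin{proof}
By descending induction, scale $1$ is ready at a time $t^N\le T_*:=C\sum_{n\ge2}M_n^{\alpha-1}<\infty$. At that time (c) and \eqref{eq:scales} give $y_0,y_1\le y_*$. Together with (a), this shows that only the patch $\omega^N_1$ meets $r_1\cR$.

Choose $\chi\in C_c^\infty((\frac12,2);\mathbb C)$ equal to $1$ within distance $1/20$ of $c_1$, and equal to $-i$ within distance $1/20$ of $c_2$. Put $\phi(z)=e^{3i\vartheta}\chi(|z|/r_1)$. Radial functions integrate to zero against $\phi$, and
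\[ \int\phi\,\omega^N(t^N)=M_1r_1^2\,q_{+,1}=r_1^{-3}Q_1^+. \]
By (b) we may take $c_*=\delta^{-1}r_1^{-3}\rho_2$.
\end{proof}

\section{Proof of Proposition \ref{prop:step}}\label{sec:proof}

Throughout this section time is measured by $\tau=M_n(t-t_n)$, and $b_j=|M_j|/M_n$. Thus $b_n=1$, $b_j\le1/B$ for $j<n$, and $b_0=o(1)$.

\subsection{The comparison function and continuation}

Put $Q=Q_n^+(0)$ and $\gamma=\frac\lambda2(1-B^{-1})$. Then $\lambda/B=\lambda-2\gamma$ and $\gamma^{-1}\le C\delta^{-3}$, and $\lambda-\gamma\ge\lambda_0$ when $\delta$ is small. Define
\[ g(\tau)=|Q|e^{\lambda\tau},\qquad G(\tau)=g(\tau)+H|Q|e^{(\lambda-\gamma)\tau}. \]
The function $g$ is the expected amplitude at scale $n$. The second term in $G$ absorbs the deformations that are present at $\tau=0$. Since $G(s)\le e^{-(\lambda-\gamma)(\tau-s)}G(\tau)$ for $s\le\tau$,
\begin{equation}\label{eq:conv}
\int_0^\tau e^{\lambda(\tau-s)/B}G(s)\,ds\le C\delta^{-3}G(\tau).
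\end{equation}
Define $T$ by $g(T)=\delta^2\rho_n$. Conditions (b) and (c) give $\delta^{-1}\rho_{n+1}\le|Q|\le CH\rho_{n+1}$. By \eqref{eq:scales}, $T$ is positive and
\begin{equation}\label{eq:T}
T^{-1}=o(1),\qquad T\le CM_n^\alpha,\qquad G(\tau)\le G(T)\le2g(T)=2\delta^2\rho_n\quad(0\le\tau\le T).
\end{equation}
We will show that scale $n-1$ is ready at $\tau=T$. This proves the proposition.

In the units of scale $j\le n$, and after multiplication by $\rho_j$, the initial terms in \eqref{eq:growth} satisfy
\begin{equation}\label{eq:data}
C\bigl(e^{b_j\lambda\tau}|Q_j^+(0)|+e^{b_j\lambda_0\tau}Y_j(0)\bigr)\le C_1H^{n-j}G(\tau)
\end{equation}
with an absolute constant $C_1\ge1$. For $j=n$ this follows from $Y_n(0)\le H|Q|$ and $\lambda_0\le\lambda-\gamma$. For $j<n$ it follows from $|Q_j^+(0)|\le CY_j(0)\le CH^{n-j+1}|Q|$ and $b_j\lambda\le\lambda-\gamma$.

Let $\varrho(\tau)$ be the maximum of $|z|$ on the support of $\omega^N_{>n}$, with $\varrho=0$ if $n=N$. Let $[0,T']$ be the largest subinterval of $[0,T]$ on which
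\begin{equation}\label{eq:boot}
Y_j\le3C_1H^{n-j}G\quad(0\le j\le n),\qquad \varrho\le\sqrt{r_nr_{n+1}}.
\end{equation}
These inequalities are strict at $\tau=0$. We work on $[0,T']$ and improve them. By \eqref{eq:scales} and \eqref{eq:T}, they imply
\begin{equation}\label{eq:small}
y_n\le\frac{CG}{\rho_n}\le C\delta^2,\qquad y_j\le C(H\eps_1^3)^{n-j}=o(1)\quad(j<n).
\end{equation}
In particular $y_k\le y_*$ for every $k\le n$. The difference $\omega^N_k-M_k\one_{r_k\cA}$ is then symmetric, supported in $r_k\cR$, and satisfies
\begin{equation}\label{eq:L1}
\|\omega^N_k-M_k\one_{r_k\cA}\|_{L^1}\le Cr_k^{-3}Y_k=C|M_k|r_k^2y_k.
\end{equation}

\subsection{The finer scales}

We need no information on the shapes of the patches $k>n$. By \eqref{eq:sup} and \eqref{eq:scales}, they induce a velocity of at most $C\sum_{k>n}M_kr_k\le CM_nr_{n+1}$. On the disk $|z|\le\sqrt{r_nr_{n+1}}$ the stationary annuli $k\le n$ induce no velocity. By \eqref{eq:near} and \eqref{eq:L1}, the patches $k\le n$ therefore induce there at most
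\[ C\sum_{k\le n}\frac{|M_k|}{r_k}\,r_nr_{n+1}\le CM_nr_{n+1}. \]
Starting from (a), and using $\eps_n^{1/2}(1+T)=o(1)$, we obtain
\begin{equation}\label{eq:radius}
\varrho(\tau)\le Cr_{n+1}(1+\tau)\le\tfrac12\sqrt{r_nr_{n+1}}.
\end{equation}
This improves the last inequality in \eqref{eq:boot}. The third moment of these patches is bounded by $J:=\varrho^3\|\omega^N_{>n}\|_{L^1}$, and (b) gives
\begin{equation}\label{eq:J}
J\le C\rho_{n+1}(1+\tau)^3\le C\delta|Q|(1+\tau)^3\le C|Q|e^{(\lambda-\gamma)\tau}\le CG/H.
\end{equation}

\subsection{The external fields}

For $0\le j\le n$ put
\[ \Gamma_j=\frac1{|M_j|r_j^2}\int\omega^N_{>j},\qquad \sigma_j=\int z^3\omega^N_{>j}. \]
The numbers $\Gamma_j\ge0$ are constant in time, with $\Gamma_0\le C$ and $\Gamma_j\le C\eps_j^2$ for $j\ge1$. By \eqref{eq:L1},
\begin{equation}\label{eq:sigma}
|\sigma_j|\le J+C\sum_{j<k\le n}Y_k.
\end{equation}
Apply \eqref{eq:near} to the differences in \eqref{eq:L1} with $k<j$. Apply \eqref{eq:far} to those with $j<k\le n$ and to $\omega^N_{>n}$. It follows that, on $r_j\cR$, the patches other than the $j$th induce the velocity
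\[ \frac i{2\pi}\left(\frac{|M_j|r_j^2\Gamma_j}{\bar z}+\frac{\overline{\sigma_j}}{\bar z^4}\right)+O(r_j^{-4}F_j), \]
where
\[ F_j=\sum_{k<j}\Bigl(\frac{r_j}{r_k}\Bigr)^6Y_k+\sum_{j<k\le n}\Bigl(\frac{r_k}{r_j}\Bigr)^3Y_k+\Bigl(\frac{\varrho}{r_j}\Bigr)^3J. \]
So \eqref{eq:ext} holds in the units of scale $j$, with $\Gamma=\Gamma_j$, $\sigma=\sigma_j/\rho_j$ and $f=CF_j/\rho_j$. For $j=0$ the reflection changes $\Gamma$ and $\sigma$, but not their moduli. Put
\[ E_j=(y_j^{1/2}+\Gamma_j)Y_j+y_j|\sigma_j|+F_j. \]
Lemma~\ref{lem:annulus} and \eqref{eq:data} give
\begin{align}
Y_j(\tau)&\le C_1H^{n-j}G(\tau)+Cb_j\int_0^\tau e^{b_j\lambda(\tau-s)}(|\sigma_j|+E_j)\,ds&&(0\le j\le n),\label{eq:Y}\\
\frac{dQ_j^\pm}{d\tau}&=b_j\bigl(\Lambda_\pm Q_j^\pm+\beta_\pm\sigma_j+O(E_j)\bigr)&&(1\le j\le n).\label{eq:Q}
\end{align}

\subsection{Closing the bootstrap}

\paragraph*{The slower scales.}
Let $j<n$. By \eqref{eq:boot}, \eqref{eq:J} and \eqref{eq:sigma}, we have $|\sigma_j|\le CH^{n-j-1}G$. Next, $y_j=o(1)$ by \eqref{eq:small}, and $b_j\Gamma_j=o(1)$, also when $j=0$. The two sums in $F_j$ are dominated by geometric series whose ratio is at most $H\eps_1^3=o(1)$, and $\varrho/r_j=o(1)$. Hence
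\begin{equation}\label{eq:Eslow}
b_jE_j\le o(1)\,H^{n-j}G.
\end{equation}
By \eqref{eq:conv}, the integral term in \eqref{eq:Y} is at most
\[ C\delta^{-3}\bigl(H^{-1}+o(1)\bigr)H^{n-j}G\le C\delta H^{n-j}G. \]

\paragraph*{The growing scale.}
For $j=n$ we have $|\sigma_n|\le J$ and $\Gamma_n\le C\eps_n$. Also $\sum_{k<n}(r_n/r_k)^6H^{n-k}\le2H\eps_n^6\le\eps_n$. Therefore
\[ |\sigma_n|+E_n\le C\bigl(J+\eps_nG+\rho_n^{-1/2}G^{3/2}\bigr). \]
By \eqref{eq:J}, \eqref{eq:T} and \eqref{eq:scales}, the weighted integrals of these three terms satisfy
\begin{gather*}
\int_0^{T'}e^{-\lambda s}J\,ds\le C\delta|Q|,\qquad \eps_n\int_0^Te^{-\lambda s}G\,ds\le\eps_n(1+H)T|Q|=o(1)|Q|,\\
\rho_n^{-1/2}\int_0^Te^{-\lambda s}G^{3/2}\,ds=\delta|Q|\int_0^Te^{-\lambda(T-s)/2}(1+He^{-\gamma s})^{3/2}\,ds=\Bigl(\frac2\lambda+o(1)\Bigr)\delta|Q|.
\end{gather*}
The last equality holds by dominated convergence in the variable $T-s$, since $T^{-1}=o(1)$. Consequently
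\begin{equation}\label{eq:key}
\int_0^\tau e^{\lambda(\tau-s)}(|\sigma_n|+E_n)\,ds\le C\delta\,g(\tau).
\end{equation}

For every $j\le n$ and small $\delta$, inequality \eqref{eq:Y} now gives
\[ Y_j\le(C_1+C\delta)H^{n-j}G\le2C_1H^{n-j}G. \]
Together with \eqref{eq:radius}, this strictly improves \eqref{eq:boot}. Hence $T'=T$.

At $\tau=T$, the patches $k\ge n$ lie in $\{|z|\le2r_n\}$. By \eqref{eq:T}, we also have $Y_j\le4C_1\delta^2H^{n-j}\rho_n\le H^{n-j}\rho_n$ for $j\le n-1$. These are conditions (a) and (c) for scale $n-1$.

\subsection{Forcing of the next scale}

It remains to prove (b). Write $\Lambda=\Lambda_+$. Variation of constants in \eqref{eq:Q}, together with \eqref{eq:key}, gives
\[ |Q_n^+(\tau)-Qe^{\Lambda\tau}|\le C\delta g(\tau),\qquad |Q_n^-(\tau)|\le CH|Q|+C\delta g(\tau). \]
By \eqref{eq:moment}, the moment felt by scale $n-1$ is
\[ \sigma_{n-1}=\int z^3\omega^N_n+\sigma_n=\mu_+Q_n^++\mu_-Q_n^-+O(y_n^{1/2}Y_n+J). \]
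Here $y_n^{1/2}Y_n\le C\delta G$ by \eqref{eq:boot} and \eqref{eq:small}. Using \eqref{eq:J}, we get
\begin{equation}\label{eq:signal}
\sigma_{n-1}(\tau)=\mu_+Qe^{\Lambda\tau}+O\bigl(\delta g(\tau)\bigr)+O\bigl(H|Q|e^{(\lambda-\gamma)\tau}\bigr).
\end{equation}
Since $b_{n-1}=1/B$, equation \eqref{eq:Q} at scale $n-1$ gives
\[ Q_{n-1}^+(T)=e^{\Lambda T/B}Q_{n-1}^+(0)+\frac1B\int_0^Te^{\Lambda(T-s)/B}\bigl(\beta_+\sigma_{n-1}+O(E_{n-1})\bigr)\,ds. \]
The first term of \eqref{eq:signal} contributes
\[ \frac{\beta_+\mu_+}{\Lambda}\,\frac{e^{\Lambda T}-e^{\Lambda T/B}}{B-1}\,Q,\qquad\text{whose modulus is}\quad\Bigl(\frac{\sqrt7}{B-1}+o(1)\Bigr)g(T). \]
The second term contributes at most $C\delta g(T)/(B-1)$.

Everything else is $o(1)g(T)$. The third term of \eqref{eq:signal} contributes at most $CH\gamma^{-1}e^{-\gamma T}g(T)$. The initial value contributes at most $CH^2e^{-2\gamma T}g(T)$, by (b) and (c) for scale $n$. The error $E_{n-1}$ is covered by \eqref{eq:Eslow}, \eqref{eq:conv} and \eqref{eq:T}. Hence, for small $\delta$ and then large $M$,
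\[ |Q_{n-1}^+(T)|\ge\Bigl(\frac{\sqrt7-C\delta}{B-1}-o(1)\Bigr)g(T)\ge\delta^{-3}\cdot\delta^2\rho_n=\delta^{-1}\rho_n. \]
This is (b) for scale $n-1$. Every smallness condition on $\delta$ involved only absolute constants, and the conditions on $M$ were uniform in $n$ and $N$. The proposition is proved.\qed

\section{The limit and nonuniqueness}\label{sec:limit}

The parameters $\alpha,\delta,M$ are now fixed, and $N\to\infty$.

\subsection{Compactness}

We use the following theorem of DiPerna and Lions \cite[Section II]{DL}. Let $1<p<\infty$, and let $u$ be bounded and divergence free, with $u\in L^1(0,T;W^{1,p'}_{\rm loc})$. Then every weak solution $\omega\in L^\infty(0,T;L^p)$ of $\partial_t\omega+\dv(u\omega)=0$ with datum in $L^p$ is renormalized, belongs to $C([0,T];L^p)$, and has constant $L^p$ norm. The next lemma is standard.

\begin{lemma}\label{lem:compact}
Let $\omega^N$ be Yudovich solutions whose data are supported in the closed unit disk and converge to $\omega_*$ in $L^p$ for every $1\le p<\infty$. Then there are a subsequence and a function $\omega$ such that
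\[ \int\psi\,\omega^N(t)\to\int\psi\,\omega(t)\quad\text{locally uniformly in }t\ge0,\qquad\text{for every }\psi\in C_c^\infty(\R^2). \]
The limit has all the properties in Theorem~\ref{thm:main}(ii), with datum $\omega_*$.
\end{lemma}

\begin{proof}
Each $L^p$ norm of $\omega^N(t)$ is bounded uniformly in $N$ and $t$. Since $K\in L^{4/3}+L^\infty$, the velocities $u^N$ are bounded by a constant $U$. Hence $\omega^N(t)$ is supported in $\{|z|\le1+Ut\}$, and the functions $t\mapsto\int\psi\,\omega^N(t)$ are uniformly Lipschitz. The Arzel\`a--Ascoli theorem and a diagonal argument give the stated convergence. The limit is weakly continuous in time and has the same support and $L^p$ bounds. It satisfies $\omega(0)=\omega_*$ and $\int\omega(t)=\int\omega_*=0$.

For each $t$ we have $\omega^N(t)\rightharpoonup\omega(t)$ in $L^4$. Since $K\in L^{4/3}_{\rm loc}$, it follows that $u^N\to u:=K*\omega$ pointwise and boundedly, and hence in $L^2_{\rm loc}$ in space and time. We can therefore pass to the limit in $u^N\omega^N$, and $\omega$ is a weak solution of \eqref{eq:euler}.

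By the Calder\'on--Zygmund inequality, $\nabla u\in L^\infty_tL^{p'}_x$ for all $1<p<\infty$. The theorem of DiPerna and Lions gives renormalization, continuity in $L^p$, and conservation of the $L^p$ norm for these $p$. The supports are bounded, so continuity in $L^1$ follows. Letting $p\downarrow1$ gives conservation of the $L^1$ norm.

If $w$ has zero integral and is supported in $\{|z|\le R\}$, then $|\widehat w(\xi)|\le R|\xi|\,\|w\|_{L^1}$. By Plancherel's theorem, $\|K*w\|_{L^2}\le C_R\|w\|_{L^2}$. Thus $u\in C([0,\infty);L^2)$.

Finally, every smooth, compactly supported, divergence-free test field is $\nabla^\perp\psi$ with $\psi$ smooth and compactly supported. Since $u(t)\in H^1\cap L^\infty$, we have $\dv(u\otimes u)=\omega u^\perp+\nabla|u|^2/2$, and so
\[ \int u\cdot\nabla^\perp\psi=-\int\omega\psi,\qquad \int u\otimes u:\nabla\nabla^\perp\psi=-\int\omega\,u\cdot\nabla\psi. \]
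The weak momentum equation therefore follows from the weak vorticity equation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Applied to the partial sums of \eqref{eq:datum}, Lemma~\ref{lem:compact} shows that the stationary solution $\omega_*$ has the properties in (ii). By \eqref{eq:initial}, the lemma also applies to the solutions $\omega^N$ of Section~\ref{sec:second}. It gives a solution $\omega$ with the same datum and the same properties.

Pass to a further subsequence along which the times of Corollary~\ref{cor:gap} converge to some $t_*\in[0,T_*]$. Then
\[ \Bigl|\int\phi\,\omega(t_*)\Bigr|\ge c_*>0=\int\phi\,\omega_*. \]
Hence $\omega(t_*)\ne\omega_*$, and in particular $t_*>0$. Using the time scaling of \eqref{eq:euler}, set
\[ \omega_0=t_*\omega_*,\qquad \omega^{(1)}(t)=\omega_0,\qquad \omega^{(2)}(t)=t_*\,\omega(t_*t). \]
Property (i) was proved in Section~\ref{sec:first}. Property (ii) is preserved by the scaling. Property (iii) holds because $\omega^{(2)}(1)-\omega^{(1)}(1)=t_*(\omega(t_*)-\omega_*)\ne0$.\qed

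\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\`e, M.~Colombo, C.~De Lellis, V.~Giri, M.~Janisch and H.~Kwon, \emph{Instability and Non-uniqueness for the 2D Euler Equations, after M.~Vishik}, Annals of Mathematics Studies 219, Princeton University Press, 2024.

\bibitem{BCK} E.~Bru\`e, M.~Colombo and A.~Kumar, \emph{Flexibility of two-dimensional Euler flows with integrable vorticity}, Duke Math. J.; preprint version 2024.

\bibitem{CFMS} \'A.~Castro, D.~Faraco, F.~Mengual and M.~Solera, \emph{A proof of Vishik's nonuniqueness theorem for the forced 2D Euler equation}, arXiv:2404.15995.

\bibitem{Choi} H.~Choi, \emph{Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.

\bibitem{CJ} K.~Choi and I.-J.~Jeong, \emph{On the winding number for particle trajectories in a disk-like vortex patch of the Euler equations}, arXiv:2008.05085.

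\bibitem{Coi1} M.~P.~Coiculescu, \emph{Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Part I: A compactness criterion and the linear analysis}, arXiv:2610.30655.

\bibitem{Coi2} M.~P.~Coiculescu, \emph{Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Part II: The nonlinear construction}, arXiv:2611.10211.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DM} R.~J.~DiPerna and A.~J.~Majda, \emph{Concentrations in regularizations for 2-D incompressible flow}, Comm. Pure Appl. Math. 40 (1987), 301--345.

\bibitem{Hex} \emph{Non-unique vanishing-viscosity solutions of 2D Euler with vorticity in $L^p$}, Hexagon preprint 2610.00314v1 (2026), prepared by Pappalettera and Sorella.

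\bibitem{HQSZ1} T.~Y.~Hou, X.~Qin, P.~Song and W.~Zhang, \emph{Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity}, arXiv:2610.40553.

\bibitem{HQSZ2} T.~Y.~Hou, X.~Qin, P.~Song and W.~Zhang, \emph{A sharp uniqueness-nonuniqueness dichotomy for neutral vortex arrays in 2D Euler equations}, arXiv:2610.40552.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MT} A.~Michalke and A.~Timme, \emph{On the inviscid instability of certain two-dimensional vortex-type flows}, J. Fluid Mech. 29 (1967), 647--666.

\bibitem{SV} T.~C.~Sideris and L.~Vega, \emph{Stability in $L^1$ of circular vortex patches}, Proc. Amer. Math. Soc. 137 (2009), 4199--4202.

\bibitem{Vishik} M.~Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II}, arXiv:1805.09426 and arXiv:1805.09440.

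\bibitem{WP} Y.~H.~Wan and M.~Pulvirenti, \emph{Nonlinear stability of circular vortex patches}, Comm. Math. Phys. 99 (1985), 435--450.

\bibitem{Yud63} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963), 1032--1066.

\bibitem{Yud95} V.~I.~Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. 2 (1995), 27--38.

\end{thebibliography}
\end{document}
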